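\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\res}{Res}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Transport cumulants for all $\beta>0$]{Cumulants of Conductance and Shot Noise for All $\beta>0$ and Arbitrary Leads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint cumulants of the conductance and shot noise of a ballistic quantum dot. For every $\beta>0$ we show that they have a convergent expansion in the inverse of the total number of channels, and we give its first three terms in closed form. The remainder is uniform in both exponents of the Jacobi weight, so no relation between the sizes of the two leads is assumed. When the exponents are fixed, we determine the exact leading term of every cumulant of order at least three. This extends a theorem of Mezzadri and Simm for $\beta=1,4$ and proves the conjecture of Khoruzhenko, Savin and Sommers on the odd cumulants of the shot noise. For unequal leads we obtain a Rodrigues-type formula for the leading term, and we locate the crossover between the two regimes.
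\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Random Matrix Theory describes the conductance $G$ and the shot noise $P$ of a chaotic cavity as linear statistics of a Jacobi ensemble \cite{Bee97}. They become Gaussian when the number of channels is large \cite{Joh98,DP12}, and their higher cumulants measure the departure from this limit. The first few cumulants follow from Selberg's integral \cite{SSW08}. For $\beta=2$, Osipov and Kanzieper \cite{OK08,OK09} found the asymptotics of cumulants of every order by means of integrable hierarchies. Khoruzhenko, Savin and Sommers \cite{KSS09} conjectured the corresponding formulae for $\beta=1$ and equal leads. For unequal leads they tabulated the leading terms up to order six.

The closest earlier result is due to Mezzadri and Simm \cite[Theorem 2.1]{MS13}. Using the Pfaff-KP equation, they computed limits of the rescaled joint cumulants for $\beta=1,4$, when the numbers of channels in the two leads differ by a constant. This settled the conjectures of \cite{KSS09} except the one on the odd cumulants of $P$, for which their limit is zero. That case, the next order in the expansion, and the extension to all $\beta>0$ are posed as open problems in \cite[Sec.~7]{MS13}. A recent survey is \cite{FS26}; for the joint large deviations of $G$ and $P$ see \cite{CFV15}.

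In this article we solve these three problems and remove the hypothesis on the leads. We use only the Virasoro constraints, or loop equations, which hold for every $\beta$.

There is a large literature on these equations. Borot and Guionnet \cite{BG13} proved the existence of $1/n$ expansions for one-cut $\beta$-ensembles in which each edge of the spectrum has a prescribed type, hard or soft. Expansions of Jacobi correlators are studied in \cite{FRW17,Ruz23,CDO24}. The first coefficients of the free energy are also known in those settings: the planar term \cite{BIPZ78}, an entropy \cite{BG24}, the genus one term \cite{ACKM93} and the Polyakov anomaly \cite{WZ06,CE06,Che10,BEMN11}. The functions $\Phi_i$ below are versions of these coefficients, and we derive them in the form that we need. Our contribution is an expansion that is uniform as an edge passes from hard to soft, the explicit extraction of all the cumulants from it, and the determination of their exact orders.

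\subsection{The Transmission Eigenvalues}
Let the leads carry $m\ge n$ channels. The transmission eigenvalues $T_1,\dots,T_n\in[0,1]$ have a density proportional to
\begin{equation}\label{jpdf}
\prod_{\mu=1}^n T_\mu^{\alpha}(1-T_\mu)^{\delta/2}\prod_{\mu<\mu'}|T_\mu-T_{\mu'}|^\beta,
\end{equation}
where $\alpha=\frac\beta2(m-n+1)-1$. Dyson's classes have $\beta\in\{1,2,4\}$ and $\delta=0$. Andreev quantum dots have $(\beta,\delta)=(4,2)$, $(2,1)$, $(1,-1)$ or $(2,-1)$ \cite{DBB10}. We allow all real $\beta>0$, $\alpha>-1$ and $\delta>-2$. In natural units
\[
G=\sum_\mu T_\mu,\qquad P=\sum_\mu T_\mu(1-T_\mu),
\]
and the joint cumulants are $\kappa_{l,k}=\partial_z^l\partial_w^k\log\mathbb E\,e^{zG+wP}\big|_{z=w=0}$. We write $r=l+k$ and
\begin{gather*}
\gamma=\beta/2,\qquad \eps=1-\gamma,\qquad a=\alpha+\eps,\qquad b=\delta/2+\eps,\\
L=\beta n+a+b-\eps,\qquad x=a^2/L^2,\qquad y=b^2/L^2.
\end{gather*}
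In terms of the leads, $a=\gamma(m-n)$ and $L=\gamma(m+n)+\delta/2$. Since $-\gamma<a,b\le L+1$, the ratios $x$ and $y$ stay bounded as $L\to\infty$.

\section{Main Results and Discussions}

\subsection{A Uniform Expansion}
Let $\xi,\eta$ be formal variables. Define power series $T_-=\xi+\cdots$ and $T_+=1-\eta+\cdots$ by
\begin{equation}\label{sigma}
\sigma(T)^2:=T(T-1)+\eta T+\xi(1-T)=(T-T_-)(T-T_+),
\end{equation}
and put $\Delta=T_+-T_-$. For a polynomial $g$ write
\[
g\bigl(\tfrac12(T_++T_-)+\tfrac12\Delta\cos\theta\bigr)=\hat g_0+2\sum_{j\ge1}\hat g_j\cos j\theta,
\]
and set $\av g=\hat g_0$ and $\D(g,h)=\sum_{j\ge1}j\hat g_j\hat h_j$. Let
\begin{equation}\label{M}
\begin{split}
M(T)=1&+z\bigl(T-\tfrac12(1-\xi+\eta)\bigr)\\
&+w\bigl(-2T^2+(2-\xi+\eta)T+\xi-\tfrac14-\tfrac34(\xi-\eta)^2\bigr),
\end{split}
\end{equation}
and let $\phi=\log M$, expanded in powers of $z$ and $w$. Finally, define
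\begin{equation}\label{Phi}
\begin{split}
\Phi_0&=\log\Delta,\qquad \Phi_1=\eps\av\phi,\\
\Phi_2&=\eps^2\D(\phi,\phi)-\frac{5\eps^2+\gamma}{12}\bigl(\phi(T_+)+\phi(T_-)\bigr)\\
&\quad+\frac{\eps^2-\gamma}{6}\bigl(\phi(0)+\phi(1)\bigr)-\frac{\eps^2+2\gamma}{6}\log\Delta .
\end{split}
\end{equation}
Square brackets around a monomial denote extraction of its coefficient.

\begin{theorem}\label{th:main}
Let $r\ge3$ and $\beta_0>0$. There are constants $L_0$ and $C$, depending only on $l,k,\beta_0$, such that for all $0<\beta\le\beta_0$, $n\ge1$, $\alpha>-1$ and $\delta>-2$ with $L\ge L_0$,
\begin{equation}\label{main}
\beta\kappa_{l,k}=\sum_{i=0}^\infty L^{2-r-i}\,U_i(x,y),\qquad
\Bigl|\sum_{i\ge3}L^{2-r-i}\,U_i(x,y)\Bigr|\le CL^{-r-1}.
\end{equation}
The series converges. The $U_i$ are polynomials of degree at most $l+2k$ that depend only on $l,k,\beta$, and $U_i(y,x)=(-1)^lU_i(x,y)$. For $i=0,1,2$,
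\begin{equation}\label{coef}
[x^py^q]\,U_i=\frac{l!\,k!}{d_i}\,[z^lw^k\xi^p\eta^q]\;\frac{\Phi_i\,M(T_+)M(T_-)}{M(0)^{2p+1}M(1)^{2q+1}},
\end{equation}
where $\nu=r+2p+2q$, $d_0=(\nu-1)(\nu-2)$, $d_1=\nu-1$ and $d_2=1$.
\end{theorem}

The polynomial $U_1$ is the weak localization correction for arbitrary leads. The same method applies to any polynomial linear statistics; see Proposition~\ref{pr:free}.

\begin{remark}
The proof also covers $r=2$, provided the constant term of $U_0$ is taken to be $1/8$, $0$ and $1/64$ for $(l,k)=(2,0)$, $(1,1)$ and $(0,2)$. For example, when $b=0$ it gives
\begin{align*}
8\beta\kappa_{2,0}&=(1-x)^2-\frac{\eps(1-x)(1-5x)}{L}\\
&\quad+\frac{\gamma(1-x)^2+2\eps^2(1-7x+8x^2)}{L^2}+O(L^{-3}),
\end{align*}
in agreement with the exact variance in \cite[Sec.~4.2]{MS13}.
\end{remark}

\subsection{Fixed Exponents}
Set $c=2^{-l}4^{-k}$ and
\begin{gather*}
u=b^2-\frac{\eps^2+\gamma}4,\qquad v=a^2-\frac{\eps^2+\gamma}4,\\
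I_{l,k}=\frac1\pi\int_0^\pi\cos^l\theta\,\cos^k2\theta\,d\theta .
\end{gather*}
Let $D_{l,k}=l!\,k!\,[z^lw^k]\sum_{j\ge1} j\hat\phi_j^{\,2}$, where
\[
\log\bigl(1+\tfrac z2\cos\theta-\tfrac w4\cos2\theta\bigr)=\hat\phi_0+2\sum_{j\ge1}\hat\phi_j\cos j\theta .
\]

\begin{theorem}\label{th:fixed}
Fix $\beta,\alpha,\delta$ and $l,k$ with $r\ge3$. As $n\to\infty$,
\begin{equation}\label{fixed}
\begin{split}
\beta\kappa_{l,k}&=-\frac{c\,\eps\,(r-2)!\,I_{l,k}}{L^{r-1}}\\
&\quad+\frac{\eps^2D_{l,k}-c\,(r-1)!\,\bigl(v+(-1)^lu\bigr)}{L^r}+O(L^{-r-1}).
\end{split}
\end{equation}
The exact leading term is given by the following exhaustive list.
\begin{enumerate}
\item If $l$ is odd and $a^2\ne b^2$, then $\beta\kappa_{l,k}\sim c\,(r-1)!\,(b^2-a^2)L^{-r}$. If $l$ is odd and $a^2=b^2$, then $\kappa_{l,k}=0$ for all large $n$.
\item Let $\beta\ne2$, let $l$ be even, and let $l>0$ or $k$ be even. Then $I_{l,k}>0$ and $\beta\kappa_{l,k}\sim-c\,\eps\,(r-2)!\,I_{l,k}L^{1-r}$.
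\item Let $\beta\neq2$, $l=0$ and $k$ be odd. If $u+v\ne0$, then
\begin{equation}\label{edge}
\beta\kappa_{l,k}\sim-c\,(r-1)!\,(u+v)L^{-r}.
\end{equation}
If $u+v=0$, then
\begin{equation}\label{deg1}
\kappa_{0,k}\sim-\frac{\eps\,k\,k!}{2^{3k+1}}\binom{k-1}{(k-1)/2}L^{-k-1}.
\end{equation}
\item Let $\beta=2$ and let $l$ be even. If $u+v\ne0$, then \eqref{edge} holds. If $u=-v\ne0$, then
\begin{equation}\label{deg2}
\kappa_{l,k}\sim c\,u^2(r+1)!\Bigl(\frac{l+4k-1}{12}+\frac1{4(l+1)}\Bigr)L^{-r-2}.
\end{equation}
If $u=v=0$, then $\kappa_{l,k}=0$ for all large $n$.
\end{enumerate}
\end{theorem}

Since $L\sim\beta n$, the limits of \cite{MS13} with $r\ge 3$ follow from \eqref{fixed}. The binomial sum in their formula arises on expanding $\cos^k2\theta=(2\cos^2\theta-1)^k$. In the seven physical symmetry classes $u+v\neq0$ for every integer $m-n$, so \eqref{deg1} and \eqref{deg2} concern only other values of the parameters.

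For $\beta=1$, $m=n$ and $\delta=0$ we have $L=n$ and $u+v=-1/8$. Thus \eqref{edge} proves the remaining conjecture on equal leads in \cite{KSS09}.

\begin{corollary}
Let $\beta=1$, $m=n$ and $\delta=0$. For every odd $k\ge3$,
\[
\lim_{n\to\infty}n^k\kappa_{0,k}=\frac{(k-1)!}{2^{2k+3}} .
\]
\end{corollary}

\begin{remark}
For the same parameters $D_{4,0}=15/64$, and \eqref{fixed} gives $\kappa_{4,0}=-\frac{3}{128}n^{-3}+\frac{27}{256}n^{-4}+O(n^{-5})$. This agrees with the exact fourth cumulant in \cite{KSS09}.
\end{remark}

\subsection{Unequal Leads}
We now let $\alpha$ depend on $n$ in an arbitrary way.

\begin{theorem}\label{th:asym}
Fix $\beta,\delta$ and $l,k$ with $r\ge3$. Uniformly in $n\ge1$ and $\alpha>-1$ with $L\ge L_0$,
\begin{equation}\label{asym}
\beta\kappa_{l,k}=L^{2-r}A_{l,k}(x)+O(nL^{-r}),
\end{equation}
where
\begin{equation}\label{rod}
A_{l,k}(x)=-2c\prod_{j=1}^{r-3}\Bigl(j+2x\frac{d}{dx}\Bigr)\Bigl(x(1-x)^{r-1}(1-3x)^k\Bigr).
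\end{equation}
We have $A_{l,k}=x(1-x)^2Q_{l,k}$, where $Q_{l,k}$ has degree $r+k-3$ and all its zeros lie in $(0,1)$. If $n\to\infty$ and $\alpha=o(n)$, then
\begin{equation}\label{cross}
\beta\kappa_{l,k}=-\frac{c\,(r-2)!}{L^{r-1}}\Bigl(\eps I_{l,k}+(r-1)\frac{a^2}{L}+o\bigl(1+a^2/L\bigr)\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
For large $n$, $1-x$ is of order $n/L$. Hence \eqref{asym} has relative error $O(1/n)$ whenever $x$ stays away from $0$ and from the zeros of $Q_{l,k}$. This includes $m/n\to\infty$. By \eqref{cross}, among sequences with $m-n=o(n)$, the formula in Theorem~\ref{th:fixed}(2) remains valid if and only if $m-n=o(\sqrt n)$.
\end{remark}

\begin{remark}
To leading order $x=(m-n)^2/(m+n)^2$, so that $1-3x$ is proportional to $m^2-4mn+n^2$. By \eqref{rod}, $(1-3x)^3$ divides $A_{0,k}$ for every $k\ge3$. This is the factorization of the shot noise cumulants observed in \cite{KSS09}.
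\end{remark}

\section{Virasoro Constraints and the Cumulants for Finite $n$}

\subsection{The Constraints in the Chebyshev Basis}
Following Johansson \cite{Joh98}, we use Chebyshev polynomials. Put $T=\cos^2(\theta/2)$, $e_j(T)=2\cos j\theta$ and $X_j=\sum_\mu e_j(T_\mu)$. Then $X_0=2n$, $G=n/2+X_1/4$ and $P=n/8-X_2/16$. Let
\[
f=\sum_{j\ge1}t_je_j,\qquad \chi_j=b-\frac\eps2+(-1)^j\Bigl(a-\frac\eps2\Bigr),
\]
and define $F$ and $R$ by
\[
F(\mathbf t)=\gamma\log\mathbb E\,e^{\sum_jt_jX_j}+\sum_{j\ge1}\chi_jt_j=\frac12\sum_{j\ge1}jt_j^2+R(\mathbf t).
\]
Subscripts on $F$ and $R$ denote derivatives in the $t_j$. For $r\ge3$,
\begin{equation}\label{kR}
\beta\kappa_{l,k}=2\,\partial_z^l\partial_w^k\,R(z/4,-w/16,0,\dots)\big|_{z=w=0}.
\end{equation}

\begin{lemma}\label{le:vir}
With the convention $F_0=L$, for every $j\ge1$,
\begin{multline}\label{virF}
(L+\eps j)F_j+\sum_{i=1}^{j-1}(F_iF_{j-i}+\gamma F_{i,j-i})+\sum_{i\ge1}it_i(F_{j+i}-F_{|j-i|})\\
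=j\Bigl(b^2-\frac{\eps^2}4+(-1)^j\Bigl(a^2-\frac{\eps^2}4\Bigr)\Bigr).
\end{multline}
Equivalently, with $R_0=0$ and $R_{-i}=-R_i$,
\begin{multline}\label{virR}
(L+\eps j)R_j+\sum_{i=1}^{j-1}(R_iR_{j-i}+\gamma R_{i,j-i})+\sum_{i\ge1}it_i(R_{j+i}+R_{j-i})\\
=j\bigl(u+(-1)^jv\bigr)-\eps j^2t_j .
\end{multline}
\end{lemma}

\begin{proof}
In the angles $\theta_\mu\in(0,\pi)$, the density \eqref{jpdf} tilted by $e^{\sum t_jX_j}$ is proportional to
\[
\rho=\prod_\mu\sin^{\delta+1}\tfrac{\theta_\mu}2\,\cos^{2\alpha+1}\tfrac{\theta_\mu}2\;e^{f(T_\mu)}\prod_{\mu<\mu'}|\cos\theta_\mu-\cos\theta_{\mu'}|^\beta .
\]
The integral of $\sum_\mu\partial_{\theta_\mu}(2\rho\sin j\theta_\mu)$ is zero, because $\alpha>-1$ and $\delta>-2$. The one-body terms are evaluated with
\begin{align*}
2\sin j\theta\,\cot\tfrac\theta2&=\sum_{i=0}^{j-1}(e_i+e_{j-i}),\\
-2\sin j\theta\,\tan\tfrac\theta2&=\sum_{i=0}^{j-1}\bigl((-1)^{j-i}e_i+(-1)^ie_{j-i}\bigr),\\
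2\sin j\theta\,\frac{df}{d\theta}&=\sum_{i\ge1}it_i(e_{j+i}-e_{|j-i|}).
\end{align*}
The divided difference of $-2\sin j\theta\sin\theta$, as a function of $\cos\theta$, is
\[
\frac12\sum_{i=0}^{j-1}\bigl(e_i(T)e_{j-i}(T')+e_{j-i}(T)e_i(T')\bigr).
\]
On the diagonal it equals $je_j+2\sin j\theta\cot\theta$. The Vandermonde factor therefore contributes
\[
\gamma\Bigl(\sum_{i=0}^{j-1}X_iX_{j-i}-jX_j-\sum_\mu2\sin j\theta_\mu\cot\theta_\mu\Bigr).
\]
Since $2\cot\theta=\cot\frac\theta2-\tan\frac\theta2$, we conclude that
\[
\eps jX_j+\sum_{i=0}^{j-1}(\gamma X_iX_{j-i}+\chi_{j-i}X_i+\chi_iX_{j-i})+\sum_{i\ge1}it_i(X_{j+i}-X_{|j-i|})
\]
has mean zero under the tilted measure. The variables $\gamma X_i+\chi_i$ have means $F_i$ and covariances $\gamma F_{i,i'}$, and $\gamma X_0+\chi_0=L$. Multiplying by $\gamma$ gives \eqref{virF}, because its right-hand side is $\eps j\chi_j+\sum_{i=0}^{j-1}\chi_i\chi_{j-i}$.

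To obtain \eqref{virR}, substitute $F_j=jt_j+R_j$. The terms quadratic in $\mathbf t$ cancel, and the second derivatives of $\frac12\sum jt_j^2$ contribute $\gamma j(1+(-1)^j)/4$.
\end{proof}

\subsection{A Convergent Expansion}
For a tuple $J=(j_1,\dots,j_r)$ of positive integers, write $|J|=j_1+\dots+j_r$.

\begin{lemma}\label{le:conv}
Given $N$ and $\beta_0$, there is $L_0$ such that for $|J|\le N$, $\beta\le\beta_0$ and $L\ge L_0$,
\[
R_J(\mathbf 0)=L^{2-r}C_J(1/L;x,y).
\]
Here $C_J(\hbar;x,y)$ is a polynomial in $x,y$ of degree at most $|J|$. Its coefficients depend only on $J$, $\beta$ and $\hbar$. They are rational in $\hbar$, and are holomorphic and bounded in $|\hbar|\le2/L_0$, uniformly for $\beta\le\beta_0$. Moreover, $C_J(\hbar;y,x)=(-1)^{|J|}C_J(\hbar;x,y)$, and $R_J(\mathbf 0)=0$ if $\eps=u=v=0$.
\end{lemma}

\begin{proof}
Put $\hbar=1/L$ and $C_J=L^{r-2}R_J(\mathbf0)$. Differentiate \eqref{virR}, with $j=j_1$, in $t_{j_2},\dots,t_{j_r}$. Setting $\mathbf t=\mathbf0$ and multiplying by $L^{r-3}$ gives
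\begin{multline}\label{system}
(1+\eps j_1\hbar)C_J+\gamma\hbar^2\sum_{i=1}^{j_1-1}C_{(i,j_1-i,j_2,\dots,j_r)}\\
+\sum_{\mu=2}^rj_\mu C_{(j_1+j_\mu,j_2,\dots,\widehat{j_\mu},\dots,j_r)}=B_J,
\end{multline}
where the hat marks an omitted entry. The right-hand side $B_J$ is a sum of the following terms:
\begin{itemize}
\item integer multiples of $C_{J'}$ with $|J'|<|J|$ and $|J'|\equiv|J|\pmod 2$;
\item products $-C_{J'}C_{J''}$ with $|J'|+|J''|=|J|$ and $J',J''$ nonempty;
\item $j_1\hbar^2(u+(-1)^{j_1}v)$ if $r=1$, and $-\eps j_1^2\hbar$ if $J=(j_1,j_1)$.
\end{itemize}
Note that $\hbar^2u=y-\hbar^2(\eps^2+\gamma)/4$, and similarly for $v$.

For a fixed value of $|J|$, \eqref{system} is a finite square linear system. Its matrix does not involve $x$ or $y$. At $\hbar=0$ it is the identity plus a nilpotent matrix, since the last sum on the left shortens the tuple. The matrix therefore has a uniformly bounded inverse for small complex $\hbar$. All the assertions follow by induction on $|J|$.
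\end{proof}

Expand $C_J$ in powers of $\hbar$. By \eqref{kR} and Cauchy's estimates, this proves all of Theorem~\ref{th:main} except \eqref{coef}.

The same expansion decomposes the Taylor series of $R$ as $\sum_{i\ge0}R^{(i)}$, where $R^{(i)}$ is homogeneous of degree $2-i$ in $(L,a,b,\mathbf t)$. Each Taylor coefficient of \eqref{virR} is now an identity between rational functions of $(L,a,b)$, and so is the symmetry of $C_J$ under permutations of $J$. These identities hold for all large integers $n$ and all $a,b>-\gamma$, hence identically. We may therefore treat $L$, $a^2$ and $b^2$ as independent variables and separate \eqref{virR} by degree.

\section{Asymptotic Analysis}

In this section everything is a formal power series in $a^2$, $b^2$ and the $t_j$, whose coefficients are Laurent polynomials in $L$. The words \emph{polynomial} and \emph{Laurent series} in $T$ are understood coefficientwise. For a Laurent series $H$ at $T=\infty$, we write $[H]_+$ for its polynomial part and $\res H$ for the coefficient of $T^{-1}$. Primes denote $d/dT$. Both $\sigma$ and $s:=\sqrt{T(T-1)}$ are expanded as $T+O(1)$.

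For general $f$ put
\begin{equation}\label{Mgen}
M=L+[s^2f'/\sigma]_+,\qquad \phi=\log(M/L),
\end{equation}
and determine $\xi$ and $\eta$ from
\begin{equation}\label{ends}
\xi M(0)^2=a^2,\qquad \eta M(1)^2=b^2 .
\end{equation}
Since $M=L$ at $\mathbf t=\mathbf0$, the series $M$ is invertible and \eqref{ends} has a unique solution. When $L=1$ and $f'=z+w(1-2T)$, formula \eqref{Mgen} reduces to \eqref{M}.

\begin{proposition}\label{pr:free}
Define the $\Phi_i$ by \eqref{Phi}, \eqref{Mgen} and \eqref{ends}. Up to terms independent of $\mathbf t$,
\[
2\partial_L^2R^{(0)}=\Phi_0,\qquad 2\partial_LR^{(1)}=-\Phi_1,\qquad 2R^{(2)}=\Phi_2 .
\]
\end{proposition}

We prove this in Secs.~\ref{ss:prep}--\ref{ss:two}.

\subsection{The Loop Equation}\label{ss:prep}
Let $T=(1+\omega)^2/(4\omega)$ with $\omega=O(1/T)$. Then
\[
s=\tfrac14(\omega^{-1}-\omega),\qquad e_j=\omega^j+\omega^{-j},\qquad s\,\partial_T=-\omega\partial_\omega,
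\]
and $\res(H/s)=[\omega^0]H$. Define
\begin{gather*}
Y=sf'+L+2\sum_{j\ge1}F_j\omega^j,\qquad Z=\frac{Y-\eps s'}{s},\\
W=\frac1{s^2}\sum_{i,j\ge1}F_{i,j}\,\omega^{i+j}.
\end{gather*}
For a polynomial $g=g_0+\sum_{j\ge1}g_je_j$, put $\partial_g=\sum_{j\ge1}g_j\,\partial/\partial t_j$. Then
\begin{equation}\label{pair}
\res g\,(Z+\eps s'/s)=Lg_0+2\partial_gF .
\end{equation}

Consider the series
\[
Y^2+2\eps\omega\partial_\omega Y+4\gamma s^2W-\frac{b^2-\eps^2/4}{T-1}+\frac{a^2-\eps^2/4}{T}.
\]
We have $1/(T-1)=4\sum_j j\omega^j$ and $1/T=-4\sum_j j(-\omega)^j$. Hence the coefficient of $\omega^j$ minus that of $\omega^{-j}$ is four times the difference of the two sides of \eqref{virF}. So \eqref{virF} says exactly that this series is a polynomial in $T$. Substituting $Y=sZ+\eps s'$, we obtain, modulo polynomials,
\begin{equation}\label{loop}
s^2(Z^2-2\eps Z'+4\gamma W)\equiv\frac{b^2-\eps^2}{T-1}-\frac{a^2-\eps^2}{T}.
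\end{equation}

Write $Z=\sum_i Z_i$ with $Z_i$ homogeneous of degree $1-i$, and let $W_0$ be the part of $W$ of degree zero. At infinity,
\[
Z_0=f'+L/T+O(T^{-2}),\quad Z_1=-\eps/T+O(T^{-2}),\quad Z_2=O(T^{-2}).
\]
For every polynomial $V$ divisible by $s^2$, Eq.~\eqref{loop} gives
\begin{gather}
s^2Z_0^2\equiv b^2/(T-1)-a^2/T,\label{o0}\\
\res V(Z_0Z_1-\eps Z_0')=0,\label{o1}\\
\res V(2Z_0Z_2+Z_1^2-2\eps Z_1'+4\gamma W_0)=-\eps^2\bigl(V'(0)+V'(1)\bigr).\label{o2}
\end{gather}

We also need some identities on the interval $[T_-,T_+]$. Put $\Pi_g=[\sigma g']_+$, and let $T=\frac12(T_++T_-)+\frac14\Delta(\zeta+\zeta^{-1})$ with $\zeta=O(1/T)$. Then $\sigma=\frac14\Delta(\zeta^{-1}-\zeta)$, $\Pi_g=\sum_{j\ge1} j\hat g_j(\zeta^j+\zeta^{-j})$ and $\res(H/\sigma)=[\zeta^0]H$. Hence
\begin{equation}\label{forms}
\res g/\sigma=\av g,\qquad \res h\,\Pi_g/\sigma=2\D(h,g).
\end{equation}
For a fixed polynomial $g$ we have the Rauch-type formulae
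\begin{equation}\label{rauch}
\frac{\partial\av g}{\partial T_\pm}=\pm\frac{\Pi_g(T_\pm)}{\Delta},\qquad
\frac{\partial\D(g,g)}{\partial T_\pm}=\pm\frac{\Pi_g(T_\pm)^2}{2\Delta}.
\end{equation}
To see this, integrate by parts using $\bigl(\sigma/(T-T_\pm)\bigr)'=\mp\Delta/\bigl(2(T-T_\pm)\sigma\bigr)$. The result is
\[
\res\frac{g}{2(T-T_\pm)\sigma}=\pm\frac{\Pi_g(T_\pm)}\Delta,
\]
which is the first formula. Next, $\Pi_g/\sigma=g'+O(T^{-2})$, so its derivative in $T_\pm$ is $O(T^{-2})$. This derivative is $\Pi_g(T_\pm)/\bigl(2(T-T_\pm)\sigma\bigr)$ plus a polynomial divided by $\sigma$, and the polynomial must therefore vanish. The second formula now follows from \eqref{forms}.

\subsection{The Leading Order}
We claim that
\[
Z_0=M\sigma/s^2 .
\]
By \eqref{Mgen} the right-hand side is $f'+L/T+O(T^{-2})$. It satisfies \eqref{o0} by \eqref{ends}, because $\sigma^2/s^2=1+\eta/(T-1)-\xi/T$. There is only one such solution. Indeed, \eqref{o0} is equivalent to the top-degree part of \eqref{virR}, which expresses $LR^{(0)}_j$ through the $R^{(0)}_i$ with $i<j$ and terms that carry a factor $t_i$.

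Let $\partial$ stand for $\partial_g$ or $\partial_L$. Then
\begin{equation}\label{var}
s^2\sigma\,\partial Z_0=\sigma^2\partial M+\tfrac12M\,\partial(\sigma^2)=\frac{\partial(M^2\sigma^2)}{2M}.
\end{equation}
This polynomial vanishes at $T=0$ and $T=1$ by \eqref{ends}, so $\sigma\,\partial Z_0$ is a polynomial. The behaviour at infinity identifies it:
\begin{equation}\label{dZ}
\partial_gZ_0=\Pi_g/\sigma,\qquad \partial_LZ_0=1/\sigma .
\end{equation}
Evaluating \eqref{var} at $T_\pm$ now gives $\partial_gT_\pm=\Pi_g(T_\pm)\,\partial_LT_\pm$. By \eqref{pair}, \eqref{dZ} and \eqref{rauch},
\[
2\partial_L^2\partial_gR^{(0)}=\partial_L\av g=\sum_\pm\pm\frac{\Pi_g(T_\pm)\,\partial_LT_\pm}{\Delta}=\partial_g\log\Delta .
\]
This proves the first formula of Proposition~\ref{pr:free}.

By \eqref{pair}, \eqref{dZ} and \eqref{forms}, the top-degree part of $\partial_g\partial_hF$ is $\D(g,h)$. Apply this to $g(X)=h(X)=1/(T-X)$, expanded in powers of $1/T$. For this function $g_j=\omega^j/s$ and $\hat g_j=\zeta^j/\sigma$, so that
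\begin{equation}\label{W0}
W_0=\sigma^{-2}\sum_{j\ge1}j\zeta^{2j}=\frac{\Delta^2}{16\sigma^4}.
\end{equation}

It is useful to view $\partial_g$ as the action of a vector field, as in the transport method of \cite{Shc14,BFG15}. Put
\[
V=V_g=s^2[g/\sigma]_+/M,\qquad \lambda=\frac{\sigma'}\sigma-\frac{2s'}s .
\]
Then $V$ is a polynomial divisible by $s^2$, and $VZ_0=\sigma[g/\sigma]_+=g+O(1)$. Consequently
\begin{equation}\label{test}
\res VZ_0H=\res gH\qquad\text{whenever }H=O(T^{-2}).
\end{equation}
Moreover, $(VZ_0)'$ is a polynomial divided by $\sigma$ and equals $g'+O(T^{-2})$. Hence $(VZ_0)'=\Pi_g/\sigma=\partial_gZ_0$. Divide by $Z_0$, use $Z_0'/Z_0=\phi'+\lambda$, and separate the poles at $T_\pm$ from the polynomial part. This gives
\begin{equation}\label{flow}
\partial_gT_\pm=-V(T_\pm),\qquad \partial_g\phi=V'+V\phi'+[V\lambda]_+ .
\end{equation}

\subsection{The Weak Localization Correction}
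Put $\psi=\phi'-\Pi_\phi/\sigma=O(T^{-2})$. We claim that
\[
Z_1=\eps(\lambda+\psi).
\]
This has the right behaviour at infinity. It makes $Z_0Z_1-\eps Z_0'$ equal to $-\eps M\Pi_\phi/s^2$, so \eqref{o1} holds. Uniqueness follows from \eqref{test}. By \eqref{pair} and \eqref{forms},
\begin{equation}\label{dR1}
2\partial_gR^{(1)}=\frac\eps2\bigl(g(T_+)+g(T_-)-g(0)-g(1)\bigr)-2\eps\D(g,\phi).
\end{equation}
Define
\[
\mathcal N=\tfrac12\bigl(f(T_+)+f(T_-)-f(0)-f(1)\bigr),\qquad \mathcal S=\res\phi Z_0 .
\]
For $\partial=\partial_g$ or $\partial_L$ we have $Z_0\,\partial\phi=\partial Z_0-Z_0\,\partial L/L-Z_0\,\partial\sigma/\sigma$. The residues of the first two terms cancel, because $\res Z_0=L$. Since $Z_0=f'+O(1/T)$, we are left with
\[
\res Z_0\,\partial\phi=\tfrac12\sum_\pm f'(T_\pm)\,\partial T_\pm .
\]
Together with \eqref{dZ} and \eqref{forms}, this shows that $\eps\,\partial_g(\mathcal N-\mathcal S)$ is the right-hand side of \eqref{dR1}, and that $\partial_L(\mathcal N-\mathcal S)=-\av\phi$. Both $\mathcal N$ and $\mathcal S$ vanish at $\mathbf t=\mathbf0$. Therefore
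\begin{equation}\label{R1}
2R^{(1)}=\eps(\mathcal N-\mathcal S),\qquad 2\partial_LR^{(1)}=-\eps\av\phi .
\end{equation}

\subsection{The Second Correction}\label{ss:two}
Insert $V=V_g$ into \eqref{o2}. By \eqref{pair}, \eqref{test} and \eqref{W0},
\begin{equation}\label{dR2}
4\partial_gR^{(2)}=-\eps^2(E_1+E_2)-\tfrac14\gamma E_3,
\end{equation}
where
\begin{gather*}
E_1=\res V(2\lambda\psi-2\psi'+\psi^2),\\
E_2=\res V(\lambda^2-2\lambda')+V'(0)+V'(1),\qquad E_3=\res V\Delta^2/\sigma^4 .
\end{gather*}
We show that each $E_i$ is a total derivative. Residues of rational functions are computed by summing over their finite poles. The resulting identities are polynomial in $T_\pm$ and $\Delta^{-1}$, so they remain valid for our formal series.

Integrate by parts in $E_1$, and use \eqref{flow} and $\psi=O(T^{-2})$. Since $V\phi'^2$ is a polynomial,
\begin{align*}
E_1&=2\res\psi\,(\partial_g\phi-V\phi')+\res V\psi^2\\
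&=2\res\psi\,\partial_g\phi+\res V\Pi_\phi^2/\sigma^2\\
&=-4\D(\partial_g\phi,\phi)+\sum_\pm\pm\frac{V(T_\pm)\Pi_\phi(T_\pm)^2}{\Delta}.
\end{align*}
By \eqref{rauch} and \eqref{flow}, this is $-2\partial_g\bigl(\D(\phi,\phi)\bigr)$.

For the other two terms, put
\begin{gather*}
K_1=V'(T_+)+V'(T_-),\qquad K_2=\frac{V(T_+)-V(T_-)}\Delta,\\
K_3=\sum_\pm\Bigl(\frac VT+\frac V{T-1}\Bigr)\Big|_{T=T_\pm}.
\end{gather*}
Recall that $\lambda=\frac12\sum_\pm(T-T_\pm)^{-1}-T^{-1}-(T-1)^{-1}$. In $E_2$ the poles at $0$ and $1$ cancel $V'(0)+V'(1)$, and the poles at $T_\pm$ give
\[
E_2=\tfrac54K_1+\tfrac12K_2-K_3,\qquad E_3=K_1-2K_2 .
\]
Write $\phi_{\rm e}=\phi(T_+)+\phi(T_-)$ and $\phi_{\rm w}=\phi(0)+\phi(1)$. We have
\[
[V\lambda]_+=\frac12\sum_\pm\frac{V-V(T_\pm)}{T-T_\pm}-\frac VT-\frac V{T-1}.
\]
Evaluating \eqref{flow} at $T_\pm$, $0$ and $1$ therefore yields
\[
\partial_g\phi_{\rm e}=\tfrac32K_1+K_2-K_3,\quad \partial_g\phi_{\rm w}=\tfrac12K_3,\quad \partial_g\log\Delta=-K_2 .
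\]
Hence
\[
E_2=\tfrac16\partial_g(5\phi_{\rm e}-2\phi_{\rm w}+2\log\Delta),\qquad
E_3=\tfrac23\partial_g(\phi_{\rm e}+2\phi_{\rm w}+4\log\Delta).
\]
Substitution into \eqref{dR2} gives $2\partial_gR^{(2)}=\partial_g\Phi_2$. This completes the proof of Proposition~\ref{pr:free}.

\subsection{Proof of Eq.~\eqref{coef}}
Take $t_1=z/4$, $t_2=-w/16$ and all other $t_j=0$. The coefficient of $z^lw^ka^{2p}b^{2q}$ in $R^{(i)}$ is a multiple of $L^{2-i-\nu}$. So \eqref{kR} and Proposition~\ref{pr:free} give
\[
[x^py^q]\,U_i=\frac{l!\,k!}{d_i}\,[z^lw^kx^py^q]\,\Phi_i,
\]
where now $L=1$, $x=\xi M(0)^2$ and $y=\eta M(1)^2$. The Lagrange--Good formula \cite{Goo60} states that, if $x=\xi A$ and $y=\eta B$ with $A,B$ invertible power series in $\xi,\eta$, then for every power series $H$,
\[
[x^py^q]\,H=[\xi^p\eta^q]\;\frac{H}{A^{p+1}B^{q+1}}\,\frac{\partial(x,y)}{\partial(\xi,\eta)} .
\]
It remains to prove that
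\begin{equation}\label{jac}
\frac{\partial(x,y)}{\partial(\xi,\eta)}=M(0)M(1)M(T_+)M(T_-).
\end{equation}

Vary $\xi$ and $\eta$ with $z,w$ fixed. Then $d(\sigma^2)=(1-T)\,d\xi+T\,d\eta$. By \eqref{Mgen}, $M\sigma=s^2f'+T+O(1)$ for all $\xi,\eta$. Hence the polynomial
\[
\ell:=2\sigma\,d(M\sigma)=2\sigma^2\,dM+M\,d(\sigma^2)
\]
has degree at most one. At $T_\pm$ it equals $M(T_\pm)$ times the value of $d(\sigma^2)$. Thus the map $d(\sigma^2)\mapsto\ell$ on linear polynomials has determinant $M(T_+)M(T_-)$. Finally, $dx=M(0)\ell(0)$ and $dy=M(1)\ell(1)$. This proves \eqref{jac} and completes the proof of Theorem~\ref{th:main}.

\section{Fixed and Growing Asymmetry}

\subsection{Proof of Theorem~\ref{th:fixed}}
At $\xi=\eta=0$ we have $T_-=0$, $T_+=1$ and $M=1+\frac z2\cos\theta-\frac w4\cos2\theta$. Also, $\log\Delta=-\xi-\eta+\cdots$. Formula \eqref{coef} therefore gives
\begin{equation}\label{origin}
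\begin{split}
U_0(x,y)&=-c\,(r-1)!\,\bigl(x+(-1)^ly\bigr)+O\bigl((x+y)^2\bigr),\\
U_1(0,0)&=-c\,\eps\,(r-2)!\,I_{l,k},\\
U_2(0,0)&=\eps^2D_{l,k}+\tfrac14c\,(r-1)!\,(\eps^2+\gamma)\bigl(1+(-1)^l\bigr).
\end{split}
\end{equation}
Since $x,y=O(L^{-2})$, Eq.~\eqref{fixed} follows from \eqref{main}.

The substitution $\theta\to\pi-\theta$ shows that $I_{l,k}=D_{l,k}=0$ for odd $l$. The substitution $\theta\to\theta+\pi/2$ shows the same for $l=0$ and odd $k$. For even $l$,
\[
I_{l,k}=2^{-l/2}\sum_{i}\binom{l/2}{i}I_{0,k+i},
\]
which is positive unless $l=0$ and $k$ is odd. This proves (1), (2) and \eqref{edge}; the statements on exact vanishing are contained in Lemma~\ref{le:conv}. Formulae \eqref{deg1} and \eqref{deg2} lie beyond the third term of \eqref{main}, and we prove them in Appendix~\ref{app}.

\subsection{Proof of Theorem~\ref{th:asym}}
Now $y=O(L^{-2})$, so
\[
\beta\kappa_{l,k}=L^{2-r}U_0(x,0)+L^{1-r}U_1(x,0)+O(L^{-r}).
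\]
Together with \eqref{origin}, this gives \eqref{cross}.

To compute $U_0(x,0)$, set $b=0$, so that $\eta=0$ and $\Delta=1-\xi$. By \eqref{M} and \eqref{ends}, $\Lambda=M(0)$ satisfies
\[
\Lambda=L-\Gamma(a^2/\Lambda^2),\qquad \Gamma(\xi)=\tfrac z2(1-\xi)+\tfrac w4(1-\xi)(1-3\xi).
\]
By Lagrange's formula in one variable, the part of $\log\Delta=\log(1-a^2/\Lambda^2)$ of degree $r$ in $(z,w)$ is
\[
\frac{(-1)^r}{r!}\,\partial_L^{r-1}\Bigl(\Gamma(x)^r\frac{2x}{L(1-x)}\Bigr).
\]
We integrate twice in $L$, noting that all terms vanish as $L\to\infty$. Proposition~\ref{pr:free} then gives
\begin{equation}\label{rodL}
L^{2-r}U_0(x,0)=-2c\,(-\partial_L)^{r-3}\,\frac{x(1-x)^{r-1}(1-3x)^k}{L}.
\end{equation}
Since $-\partial_L\bigl(L^{-j}g(x)\bigr)=L^{-j-1}(j+2x\partial_x)g(x)$, we have $U_0(x,0)=A_{l,k}(x)$.

Next we show that $U_1(1,0)=0$. When $b=0$, each Taylor coefficient in $\mathbf t$ of $\xi$, $\mathcal N$ and $\mathcal S$ is a polynomial in $a^2$, so we may set $a^2=L^2$. The solution of \eqref{ends} is then $\xi=1$, for which $\sigma=T-1$, $M=L+Tf'$ and $Z_0=M/T$. Thus $\mathcal S=M(0)\phi(0)=0$, while $\mathcal N$ is linear in $\mathbf t$. By \eqref{R1}, $U_1(1,0)=0$. Since $1-x=O(n/L)$, Eq.~\eqref{asym} follows.

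Finally, fix $a>0$ and consider the function differentiated in \eqref{rodL} on $a\le L<\infty$. It has a zero of order $r-1$ at $L=a$ and one of order $k$ at $L=\sqrt3\,a$, and it vanishes at infinity with all its derivatives. By Rolle's theorem, each of the $r-3$ derivatives increases the number of interior zeros, counted with multiplicity, by at least one. So $A_{l,k}$ has at least $k+r-3$ zeros in $(0,1)$, a double zero at $1$ and a zero at $0$. Its degree is $r+k$, so there are no others. This completes the proof.

\section{Conclusions and Open Problems}
Theorem~\ref{th:main} gives the first three terms of every higher joint cumulant of $G$ and $P$, with a remainder that is uniform in all the parameters of the ensemble as long as $\beta$ is bounded. Theorem~\ref{th:fixed} determines the exact leading term for all fixed exponents, and Theorem~\ref{th:asym} describes the passage to unequal leads.

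Two questions remain. First, our constants depend on $l$ and $k$; estimates in which $r$ grows with $L$ would connect \eqref{main} with the large deviations in \cite{CFV15}. Second, the system \eqref{system} determines every $U_i$, but we have no closed formula for general $i$.

\appendix
\section{Proof of Eqs.~\eqref{deg1} and \eqref{deg2}}\label{app}

Keep $a$ and $b$ fixed, and regroup the expansion of Lemma~\ref{le:conv} as $R=\sum_{i\ge1}S^{(i)}$, where $S^{(i)}$ is homogeneous of degree $2-i$ in $(L,\mathbf t)$. There is no term $i=0$, because \eqref{system} has the zero solution at $\hbar=x=y=0$. Put
\[
h(\omega)=L+\sum_{j\ge1}jt_j(\omega^j+\omega^{-j}),\qquad \frac1h=\sum_{j\in\mathbb Z}H_j\omega^j .
\]
Equation \eqref{virR} says that $h\sum_{j\in\mathbb Z}R_j\omega^j=\sum_{j\in\mathbb Z}N_j\omega^j$, where $N_{-j}=-N_j$ and, for $j\ge1$,
\[
N_j=j\bigl(u+(-1)^jv\bigr)-\eps j^2t_j-\eps jR_j-\sum_{i=1}^{j-1}(R_iR_{j-i}+\gamma R_{i,j-i}).
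\]
Hence $S^{(\mu)}_j=\sum_{i\in\mathbb Z}H_{j-i}N^{(\mu)}_i$, where $N^{(\mu)}$ is the part of $N$ of degree $2-\mu$. These sums are finite at each order in $\mathbf t$. From $N_j^{(1)}=-\eps j^2t_j$ we get
\[
S^{(1)}_j=-\eps j\,[\omega^j]\log(h/L),\qquad S^{(1)}_{i,j}=-\eps ij\,(H_{i+j}+H_{i-j}).
\]
The next two source terms are
\begin{align*}
N^{(2)}_j&=j\bigl(u+(-1)^jv\bigr)-\eps jS^{(1)}_j-\sum_{i=1}^{j-1}S^{(1)}_iS^{(1)}_{j-i},\\
N^{(3)}_j&=-\eps jS^{(2)}_j-\sum_{i=1}^{j-1}\bigl(2S^{(1)}_iS^{(2)}_{j-i}+\gamma S^{(1)}_{i,j-i}\bigr).
\end{align*}

\subsection{The Case $\beta\ne2$}
Let $u+v=0$, $t_2=-w/16$ and all other $t_j=0$. For odd $k$ we have $\kappa_{0,k}=-(16\gamma)^{-1}\partial_w^{k-1}R_2|_{w=0}$, so we need the part of $R_2$ that is even in $w$. Put $\tau=w/(4L)=2\varrho/(1+\varrho^2)$ with $\varrho=O(\tau)$. Then $H_j$ and $S^{(1)}_j$ vanish for odd $j$, and
\[
H_{2j}=\frac{\varrho^{|j|}}{L\sqrt{1-\tau^2}} .
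\]

Call a sequence indexed by even $j$ \emph{balanced} if $w\to-w$ multiplies its $j$th term by $(-1)^{j/2}$. The term $j=2$ of a balanced sequence is odd in $w$. The property is preserved by convolution and by multiplication by functions of $j$. The sequences $H_j$ and $S^{(1)}_j$ are balanced. Since $u+v=0$, so are $N^{(2)}_j$ and $S^{(2)}_j$ for even $j$. The same holds for every term of $N^{(3)}_j$ except the one that comes from $H_{i-j}$ in $S^{(1)}_{i,j}$. The leading even part of $R_2$ is therefore the even part of
\[
\gamma\eps\sum_{i,j\ge1}ij\,H_{i-j}(H_{i+j-2}-H_{i+j+2})
=\frac{\gamma\eps\,(1-\varrho^2)}{L^2(1-\tau^2)}\sum_{i\equiv j\ (2)}ij\,\varrho^{\max(i,j)-1}.
\]
This comes from odd $i$ and $j$. The sum of $ij$ over odd pairs with $\max(i,j)=2p+1$ is $(p+1)^4-p^4$. Summing over $p$ gives
\[
\frac{\gamma\eps}{L^2}\,\frac{1+11\varrho^2+11\varrho^4+\varrho^6}{(1-\tau^2)(1-\varrho^2)^3}=\frac{\gamma\eps}{L^2}\,\frac{1+2\tau^2}{(1-\tau^2)^{5/2}} .
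\]
The coefficient of $\tau^{2p}$ in the last fraction is $(2p+1)^2\binom{2p}p4^{-p}$. Taking $2p=k-1$ proves \eqref{deg1}.

\subsection{The Case $\beta=2$}
Now $\eps=0$ and $\gamma=1$, so $S^{(1)}=S^{(3)}=0$. Write $h_\pm$ and $\ddot h_\pm$ for the values of $h$ and $(\omega\partial_\omega)^2h$ at $\omega=\pm1$. We have
\[
\sum_iH_{j-i}\,i=\frac j{h_+},\qquad \sum_iH_{j-i}\,i^3=\frac{j^3}{h_+}-\frac{3j\ddot h_+}{h_+^2},
\]
with analogous formulae at $\omega=-1$. Also, $\partial h_\pm/\partial t_j=2j(\pm1)^j$ and $\partial\ddot h_\pm/\partial t_j=2j^3(\pm1)^j$. It follows that $S^{(2)}_j=j\bigl(u/h_++(-1)^jv/h_-\bigr)$, and then that
\begin{align*}
N^{(4)}_j&=-\sum_{i=1}^{j-1}\bigl(S^{(2)}_iS^{(2)}_{j-i}+S^{(2)}_{i,j-i}\bigr)\\
&=-\frac{j^3-j}6\Bigl(\frac{u(u-2)}{h_+^2}+(-1)^j\frac{v(v-2)}{h_-^2}\Bigr)+\frac{uv\,j\,(1+(-1)^j)}{2h_+h_-}.
\end{align*}
Convolving with $H$ and integrating in $\mathbf t$, we find that, up to a constant,
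\[
S^{(4)}=-\frac{u(u-2)}{24}\,\frac{2\ddot h_++h_+}{h_+^3}-\frac{v(v-2)}{24}\,\frac{2\ddot h_-+h_-}{h_-^3}-\frac{uv}{4h_+h_-}.
\]
For conductance and shot noise, $h_\pm=L\pm z/2-w/4$ and $\ddot h_\pm=\pm z/2-w$. For even $l$, at $z=w=0$,
\begin{align*}
\partial_z^l\partial_w^k\,\frac{2\ddot h_\pm+h_\pm}{h_\pm^3}&=\frac{c\,(r+1)!\,(1-l-4k)}{L^{r+2}},\\
\partial_z^l\partial_w^k\,\frac1{h_+h_-}&=\frac{c\,(r+1)!}{(l+1)L^{r+2}} .
\end{align*}
When $v=-u$, the contribution of $S^{(2)}$ vanishes by \eqref{fixed}, and that of $S^{(4)}$ is the right-hand side of \eqref{deg2}. This completes the proof of Theorem~\ref{th:fixed}.

\end{document}
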